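\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}\ }{\hfill\rule{2.5mm}{2.5mm}\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Group Connectivity Distinguishes\\ All Finite Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1992 Jaeger, Linial, Payan and Tarsi asked whether the group connectivity of a graph depends only on the order of the group. Hu\v{s}ek, Moheln\'{i}kov\'{a} and \v{S}\'{a}mal separated $\Z_4$ from $\Z_2^2$ by a computer search, and Han, Li, Li and Wang turned their examples into $3$-edge-connected cubic graphs. We settle the question for all groups. For every $n\ge4$ and every family $\cA$ of Abelian groups of order $n$, we construct a planar graph that is $A$-connected for exactly those Abelian groups $A$ of order $n$ that lie in $\cA$. The analogous statement holds for group colorings of simple graphs, which answers the dual question. For the two groups of order four we obtain $3$-connected planar examples in both directions, among them a cubic planar graph on $28$ vertices that is $\Z_2^2$-connected but not $\Z_4$-connected. None of the proofs uses a computer.
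\\[2mm]
\textbf{AMS Subject Classification (2020):} 05C21, 05C15, 05C40
\end{abstract}

\section{Introduction}

Our graphs are finite and have no loops, although parallel edges are allowed. Groups are finite, Abelian and written additively, and isomorphic groups are regarded as equal. Standard terminology is as in \cite{Bondy}. Let $G$ be a graph with a fixed orientation and let $A$ be a group. The {\bf boundary} of a mapping $f:E(G)\to A$ assigns to each vertex the sum of $f$ over the edges leaving it minus the sum over the edges entering it. The graph $G$ is {\bf $A$-connected} if every function $V(G)\to A$ with total sum $0$ is the boundary of some $f:E(G)\to A\setminus\{0\}$. When the boundary is identically zero, such an $f$ is a {\bf nowhere-zero $A$-flow}.

By a theorem of Tutte \cite{Tutte}, the existence of a nowhere-zero $A$-flow depends only on $|A|$. When Jaeger, Linial, Payan and Tarsi \cite{JLPT} introduced group connectivity, they raised the corresponding question and noted that it was undecided even for order four. We state it as follows.

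\begin{problem}\label{prob:JLPT}
For which distinct groups $S,T$ of the same order is every $S$-connected graph also $T$-connected?
\end{problem}

Hu\v{s}ek, Moheln\'{i}kov\'{a} and \v{S}\'{a}mal \cite{HMS} decided the case of order four by computer, and asked for a proof that avoids it. Taking their graphs as building blocks, Han, Li, Li and Wang \cite{HLLW} proved the following.

\begin{theorem}\label{thm:HLLW}{\rm\cite{HLLW}}
If $\{S,T\}=\{\Z_4,\Z_2^2\}$, then some $3$-edge-connected cubic graph is $S$-connected but not $T$-connected.
\end{theorem}

No other pair of groups of equal order can be separated by a $3$-edge-connected graph, because of the next result.

\begin{theorem}\label{thm:JLPT}{\rm\cite{JLPT}}
A $4$-edge-connected graph is $A$-connected whenever $|A|\ge4$, and a $3$-edge-connected graph is $A$-connected whenever $|A|\ge6$.
\end{theorem}

These two theorems solve Problem \ref{prob:JLPT} for $3$-edge-connected graphs, a version posed by Lai, Li, Shao and Zhan \cite{LLSZ}. They leave the original problem open for every other pair of groups. Our main theorem shows that the implication fails for all pairs, even among planar graphs. In fact, the groups of a given order are completely independent of one another.

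\begin{theorem}\label{thm:main}
Let $n\ge4$ and let $\cA$ be any family of groups of order $n$. There is a $2$-edge-connected planar graph $G$ such that, for every group $A$ of order $n$,
\[
G\text{ is $A$-connected}\quad\Longleftrightarrow\quad A\in\cA .
\]
In particular, for any two distinct groups $S,T$ of the same order, some planar graph is $S$-connected but not $T$-connected.
\end{theorem}

The proof goes through the dual notion, also due to \cite{JLPT}. A {\bf labeling} of $G$ is a mapping $\varphi:E(G)\to A$. A {\bf coloring} of the labeled graph is a mapping $c:V(G)\to A$ with $c(v)-c(u)\ne\varphi(e)$ for every edge $e$ directed from $u$ to $v$. The graph is {\bf $A$-colorable} if every labeling admits a coloring. The orientation does not matter, since an edge can be reversed and its label negated.

Langhede and Thomassen \cite{LT} observed that a planar example from \cite{HMS} dualizes to a graph that is $\Z_4$-colorable but not $\Z_2^2$-colorable. They reported that Haj\'os' construction makes this graph simple and keeps it planar, so that its dual is $3$-edge-connected, and they left the opposite direction open. Lai and Mazza \cite{LM}, whose setting includes non-Abelian groups, gave infinitely many examples of a graph and two groups of equal order such that the graph is colorable over only one of them. The question for simple graphs and arbitrary groups of equal order is asked at the end of \cite{HLLW}; see also \cite{LLSZ}. We answer it in full.

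\begin{theorem}\label{thm:color}
Let $n\ge4$ and let $\cA$ be any family of groups of order $n$. There is a simple graph that is $A$-colorable, for a group $A$ of order $n$, if and only if $A\in\cA$.
\end{theorem}

For order four we can also demand planarity and $3$-connectivity together.

\begin{theorem}\label{thm:four}
~
\begin{itemize}
\item[(1)] There is a $3$-connected cubic planar graph on $28$ vertices that is $\Z_2^2$-connected but not $\Z_4$-connected.
\item[(2)] There is a $3$-connected planar graph that is $\Z_4$-connected but not $\Z_2^2$-connected.
\end{itemize}
\end{theorem}

The dual of the graph in (1) is a simple plane triangulation, and it settles the direction left open in \cite{LT}. Theorems \ref{thm:JLPT}, \ref{thm:main} and \ref{thm:four} together answer Problem \ref{prob:JLPT} for every edge-connectivity.

\begin{corollary}\label{cor:all}
Let $S,T$ be distinct groups of the same order and let $k\ge1$. Every $k$-edge-connected $S$-connected graph is $T$-connected if and only if $k\ge4$, or $k=3$ and $|S|>4$. The same is true within the class of planar graphs.
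\end{corollary}

Section \ref{sec:networks} constructs small planar networks that recognize whether an element lies in
\[
A[m]=\{a\in A: ma=0\}\qquad\text{or in}\qquad mA=\{ma:a\in A\}.
\]
Section \ref{sec:count} builds graphs that measure the orders of these subgroups, and deduces Theorems \ref{thm:main} and \ref{thm:color}. Theorem \ref{thm:four} is proved in Section \ref{sec:four}, and Section \ref{sec:remarks} discusses what remains open.

\section{Constructions of planar networks}\label{sec:networks}

In this section and the next, $n\ge4$ is fixed and $A$ is an arbitrary group of order $n$. The graphs we construct depend on $n$ but not on $A$. We work with colorings and return to flows by duality.

\begin{lemma}\label{lem:dual}{\rm\cite{JLPT}}
A $2$-edge-connected plane graph is $A$-colorable if and only if its dual is $A$-connected.
\end{lemma}

For $k\in\{2,3\}$, a {\bf $k$-network} is a graph with an ordered set of $k$ {\bf terminals} that can be drawn in a disc with the terminals on the boundary. To {\bf put} a network on some vertices is to identify the terminals of a fresh copy with those vertices, in order. The following two operations clearly produce networks, and any of their ingredients may be omitted.
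\begin{itemize}
\item[(N1)] Take terminals $u,v,w$ and a new vertex $x$, the {\bf center}. Join $x$ to each terminal by a $2$-network, and put one $3$-network on each of the three triples formed by $x$ and two terminals.
\item[(N2)] Take terminals $u,v$ and a new vertex $x$. Join $x$ to each terminal by a $2$-network, and put two $3$-networks on $u,v,x$.
\end{itemize}

A labeled $2$-network with terminals $(r,x)$ {\bf forbids} $\alpha\in A$ if it has no coloring with $c(r)=0$ and $c(x)=\alpha$. A labeled $3$-network with terminals $(r,x,y)$ forbids $(\alpha,\beta)$ if it has no coloring with $c(r)=0$, $c(x)=\alpha$ and $c(y)=\beta$. Colorings may be translated, so these are conditions on the differences between the colors of the terminals. A network {\bf can forbid} a set if some labeling forbids all its members. It can then forbid every translate of that set, as one sees by shifting the labels at a terminal.

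A $2$-network is {\bf thin} if no labeling forbids more than two elements. A thin network {\bf has differences in} $D\subseteq A$ if, whenever a labeling forbids two elements, their difference lies in $D$.

Let $E_k$ be the $2$-network consisting of $k$ parallel edges. Whenever we use $E_k$, we assume that its edges have the same direction and distinct labels. This is harmless, since replacing a repeated label by an unused one creates no new colorings. We say that $v$ has a {\bf $k$-list at} $u$ if they are joined by $E_{n-k}$. Then $c(v)-c(u)$ is confined to a set of $k$ elements, and any such set is produced by some labeling. This device is dual to the subdivision of edges in \cite{JLPT,HMS}. Gadgets that force colors through short lists go back to Erd\H{o}s, Rubin and Taylor \cite{ERT}, and Kr\'al' \cite{Kral} used gadgets to prove hardness results for group colorings.

We always give the vertex named $r$ the color $0$, and we use the same letter for a vertex and its color. Two colors at the ends of an edge {\bf conflict} if they violate the condition on that edge.

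Our first network imposes the conjunction of two conditions.

\begin{lemma}\label{lem:rect}
For thin networks $Q,Q'$ there is a $3$-network $R(Q,Q')$, containing a copy of each, with the following properties.
\begin{itemize}
\item[(1)] Under any labeling, all forbidden pairs lie in $F\times F'$, where $F$ and $F'$ are translates of the sets forbidden by $Q$ and $Q'$.
\item[(2)] If $Q$ can forbid $F$ and $Q'$ can forbid $F'$, then $R(Q,Q')$ can forbid $F\times F'$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $(r,x,y)$ be the terminals. Take a triangle $abs$, give $a$ and $s$ $3$-lists at $r$, give $b$ a $2$-list at $r$, and put $Q$ on $(a,x)$. Form a second triangle $a'b's'$ in the same way, with $Q'$ on $(a',y)$, and add the edge $ss'$. This is a $3$-network: apply (N1) with the centers $b,a,b',a',s,s'$ in turn.

(1) Ignore the edge $ss'$ for the moment. For every $x$ we can color $a,b,s$ in this order, because $Q$ excludes at most two colors of $a$. Some color $a^*$ in the list of $a$ conflicts with neither color in the list of $b$. Let $F$ be the set of those $x$ for which $Q$ forbids $x-a^*$. If $x\notin F$, take $a=a^*$. Two colors of $s$ do not conflict with $a^*$, and each of them leaves a color for $b$. Thus $s$ always has a possible color, and it has at least two when $x\notin F$. Define $F'$ likewise. If $(x,y)\notin F\times F'$, then one of $s,s'$ has two possible colors, and so the edge $ss'$ can be satisfied.

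(2) Choose distinct $0,g,h\in A$. Give $a,s,a',s'$ the list $\{0,g,h\}$ and give $b,b'$ the list $\{0,g\}$. Label both triangles and $ss'$ with $0$, and let $Q$ and $Q'$ forbid $F-h$ and $F'-h$. If $x\in F$, then $a\ne h$, so $\{a,b\}=\{0,g\}$ and $s=h$. Similarly $y\in F'$ forces $s'=h$. These two colors conflict.
\end{proof}

We call $R(E_1,E_1)$ a {\bf cell}. A cell forbids at most one pair, and it can forbid any given pair.

For the next three lemmas, let $m$ be a divisor of $n$ with $2\le m<n$. Note that $m+2\le2m\le n$. Each proof extracts a linear equation by adding up the elements of a list.

\begin{lemma}\label{lem:kernel}
There is a thin network $Q_1$ with differences in $A[m]$ that can forbid $\{0,d\}$ for every nonzero $d\in A[m]$.
\end{lemma}
\begin{proof}
Let $(r,x)$ be the terminals, and take two adjacent vertices $y,y'$. Give $y$ a $2$-list at $r$ and join it to $x$ by one edge. Give $y'$ an $(m+2)$-list at $r$ and join it to $x$ by $m+1$ edges. This is a $2$-network by (N1) and (N2).

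For every $x$, each of $y,y'$ retains at least one color. Hence $x$ is forbidden only if each retains exactly one and these two conflict. The vertex $y$ loses a color for only two values of $x$, so $Q_1$ is thin. If $x$ is forbidden, then summing the lists shows that the remaining colors are $\sigma-x$ and $\sigma'-(m+1)x$, where $\sigma,\sigma'$ depend only on the labeling. Their conflict determines $mx$. Thus $Q_1$ has differences in $A[m]$.

Let $0\ne d\in A[m]$. Since $n\ge2m$, there is a set $C$ of size $m$ that is a union of cosets of $\langle d\rangle$ and is disjoint from $\langle d\rangle$. Give $y$ the list $\{0,d\}$ and $y'$ the list $\{0,d\}\cup C$. Let the other edges require $y\ne x$, $y'\notin x+(\{0\}\cup C)$ and $y\ne y'$. Then $x=0$ forces $y=y'=d$, and $x=d$ forces $y=y'=0$. So both values are forbidden.
\end{proof}

The next network certifies that an equation fails.

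\begin{lemma}\label{lem:nonkernel}
There is a thin network $Q_2$ with differences in $A\setminus A[m]$ that can forbid $\{0,d\}$ for every $d$ of order greater than $m$.
\end{lemma}
\begin{proof}
Let $(r,x)$ be the terminals. Add a vertex $w$ with an $(m+1)$-list $K$ at $r$, and join it to $x$ by $m-1$ edges. These edges require $w\notin x+M$ for a set $M$ of size $m-1$. Following (N2), put two $3$-networks on $(r,x,w)$. One is a cell. The other, called $B$, is formed by (N1) as follows:
\begin{itemize}
\item its center $v$ has a $3$-list $L$ at $w$ and is joined to $x$ by one edge;
\item it has $R(E_2,E_2)$ on $(w,r,v)$ and a cell on $(r,x,v)$.
\end{itemize}

Fix a labeling. By Lemma \ref{lem:rect}, there are $2$-element sets $Z,Z'$ such that $R(E_2,E_2)$ excludes only colorings with $w\in Z$ and $v-w\in Z'$. Choose $\gamma\in L\setminus Z'$, and suppose that $B$ forbids $(x,w)$. Then $w\in Z$, because the edge $xv$ and the cell on $(r,x,v)$ exclude at most two of the three colors of $v$. Moreover, this edge or this cell must exclude $v=w+\gamma$. In the first case $w-x$ equals a fixed element $\lambda$, and in the second case $(x,w)$ is one fixed pair. Consequently, the two $3$-networks together forbid at most four pairs $(x,w)$:
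\begin{itemize}
\item[(i)] the two pairs $(e-\lambda,e)$ with $e\in Z$;
\item[(ii)] one pair whose second entry lies in $Z$;
\item[(iii)] one further pair.
\end{itemize}
The set $N(x)=K\setminus(x+M)$ has at least two elements. If $Q_2$ forbids $x$, then every pair $(x,w)$ with $w\in N(x)$ is among these four. Hence $Q_2$ is thin.

Suppose that $Q_2$ forbids two elements $x_0,x_1$, and put $d=x_1-x_0$. Then $|N(x_0)|=|N(x_1)|=2$, and the four pairs above are distinct and are all used. The pairs in (i) have different first entries, so they are $(x_0,e_0)$ and $(x_1,e_1)$, where $Z=\{e_0,e_1\}$ and $e_1-e_0=d$. By symmetry we may assume that the pair in (ii) has first entry $x_0$, and then it is $(x_0,e_1)$. Therefore $K$ has the two partitions
\[
K=(x_0+M)\sqcup\{e_0,e_1\}=(x_1+M)\sqcup\{e_1,f\},\qquad f\ne e_1 .
\]
Summing both gives $f=e_0-(m-1)d=e_1-md$. Hence $md\ne0$.

Now let $d$ have order greater than $m$, and take
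\[
K=\{0,d,\dots,md\},\qquad M=\{0,d,\dots,(m-2)d\}.
\]
Then $N(0)=\{(m-1)d,md\}$ and $N(d)=\{0,md\}$. Choose $L$ to contain $0$, and label $R(E_2,E_2)$ so that $w\in N(0)$ forces $v=w$. Let the edge $xv$ require $v-x\ne(m-1)d$. This excludes $(x,w)=(0,(m-1)d)$ and $(x,w)=(d,md)$. Let the cell in $B$ forbid $(0,md)$, and let the other cell forbid $(d,0)$. Then $Q_2$ forbids both $0$ and $d$.
\end{proof}

\begin{lemma}\label{lem:image}
There is a thin network $Q_3$ with differences in $mA$ that can forbid $\{0,md\}$ for every $d$ of order greater than $m$.
\end{lemma}
\begin{proof}
Let $(r,z)$ be the terminals. Add a vertex $x$ with a $2$-list $\{x_0,x_1\}$ at $r$. On $(r,x,z)$ put the following two $3$-networks, both formed by (N1).
\begin{itemize}
\item The center $w$ of $B_1$ has an $(m+2)$-list $K$ at $r$. It is joined to $x$ by $m$ edges, which require $w\notin x+M$, and to $z$ by one edge, which requires $w\ne z+\mu$. There is a copy of $R(Q_2,E_1)$ on $(r,x,w)$.
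\item The center $y$ of $B_2$ has an $m$-list at $x$. It is joined to $r$ by $m-1$ edges and to $z$ by one edge.
\end{itemize}

Fix a labeling. The copy of $R(Q_2,E_1)$ forbids only pairs in a set $F\times\{\beta\}$, where $F$ is a translate of the set forbidden by $Q_2$. For a given $x$, each of $w$ and $y$ retains a color before its edge to $z$ is considered. So each of $B_1,B_2$ forbids $(x,z)$ for at most one $z$, and $Q_3$ is thin.

Suppose that $Q_3$ forbids two elements. Then for each $i\in\{0,1\}$, the network $B_1$ forbids a pair $(x_i,z_i)$ in which $z_i$ is one of these two elements. This is possible only if $x_i\in F$ and
\[
K=(x_i+M)\sqcup\{\beta\}\sqcup\{z_i+\mu\}.
\]
Summing gives $z_1-z_0=-m(x_1-x_0)$. As $x_0,x_1\in F$, Lemma \ref{lem:nonkernel} shows that this element is nonzero. Thus $z_0$ and $z_1$ are the two forbidden elements, and their difference lies in $mA$.

Now let $d$ have order greater than $m$. Give $x$ the list $\{0,d\}$, and take $M=\{0,d,\dots,(m-1)d\}$ and $K=M\cup\{md,\beta\}$, where $\beta\notin M\cup\{md\}$. Let $R(Q_2,E_1)$ forbid $\{0,d\}\times\{\beta\}$. Give $y$ the list $M$ at $x$, and let its edges to $r$ exclude the colors $d,\dots,(m-1)d$. Label $wz$ and $yz$ with $0$. Then $x=0$ forces $(w,y)=(md,0)$, and $x=d$ forces $(w,y)=(0,md)$. In both cases $z\notin\{0,md\}$.
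\end{proof}

Finally, we convert a forbidden pair into a permitted one.

\begin{lemma}\label{lem:plus}
For every thin network $Q$ there is a $2$-network $Q^+$ with the following properties.
\begin{itemize}
\item[(1)] Every labeling leaves at least two elements unforbidden. If it leaves exactly two, and $Q$ has differences in a subgroup $H$, then the difference of these two elements lies in $H$.
\item[(2)] If $Q$ can forbid $\{0,d\}$, where $d\ne0$, then $Q^+$ can forbid $A\setminus\{\alpha,\alpha+d\}$ for any $\alpha\in A$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $(r,v)$ be the terminals. Add a vertex $x$ with a $2$-list $\{x_0,x_1\}$ at $r$, give $v$ a $3$-list $L$ at $x$, and put $R(Q,E_2)$ on $(x,r,v)$. This is a $2$-network by (N2).

(1) The copy of $R(Q,E_2)$ excludes only colorings with $-x\in F$ and $v-x\in F'$, where $F,F'$ are as in Lemma \ref{lem:rect}. If $-x_i\notin F$ for some $i$, then the three elements of $x_i+L$ are unforbidden. Otherwise $F=\{-x_0,-x_1\}$, so $x_1-x_0$ is a difference of two elements forbidden by $Q$. In this case $x_0+\gamma$ and $x_1+\gamma$ are unforbidden for $\gamma\in L\setminus F'$.

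(2) Give $x$ the list $\{\alpha,\alpha+d\}$, choose $L$ to contain $0$, and let $R(Q,E_2)$ forbid $\{-\alpha-d,-\alpha\}\times(L\setminus\{0\})$. This forces $v=x$.
\end{proof}

\section{Constructions via chains and Haj\'os joins}\label{sec:count}

The networks above test a single group element. A chain of them measures the order of a subgroup.

\begin{lemma}\label{lem:chain}
Let $Q$ be a thin network and let $1\le t<n$. There is a planar graph $G=G(Q,t)$ with an edge $e$ such that the following hold.
\begin{itemize}
\item[(1)] $G-e$ is $A$-colorable.
\item[(2)] If $Q$ has differences in a subgroup $H\le A$ with $|H|\le t$, then $G$ is $A$-colorable.
\item[(3)] If $H\le A$ is a subgroup with $|H|>t$, and $Q$ can forbid $\{0,d\}$ for every nonzero $d\in H$, then $G$ is not $A$-colorable.
\end{itemize}
\end{lemma}
\begin{proof}
Take vertices $r,w$ and a sequence of vertices $y_0,x_1,y_1,\dots,x_t,y_t$.
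\begin{itemize}
\item Give $w$ a $(t+1)$-list $K$ at $r$, and join $w$ to every $x_j$ and every $y_j$ by one edge.
\item Give $y_0$ and $y_t$ $2$-lists at $r$, and give the other $y_j$ $3$-lists at $r$.
\item For $1\le j\le t$, put $Q^+$ on $(r,x_j)$, and put cells on $(r,x_j,y_{j-1})$ and $(r,x_j,y_j)$.
\end{itemize}
To see that $G$ is planar, draw the sequence along a line with $r$ on one side and $w$ on the other. Each cell then fits in its own triangle at $r$. Let $e$ be one of the edges between $r$ and $y_0$.

Fix a labeling, and let $X_j$ be the set of colors that $Q^+$ permits at $x_j$. Then $|X_j|\ge2$. Choose $\ell_j,\rho_j\in A$ such that the cell on $(r,x_j,y_{j-1})$ excludes nothing unless $x_j=\ell_j$, and the cell on $(r,x_j,y_j)$ excludes nothing unless $x_j=\rho_j$. Once $x_1,\dots,x_t$ are colored, call $y_j$ {\bf pinned} if
\[
x_j=\rho_j\quad\text{and}\quad x_{j+1}=\ell_{j+1},
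\]
where a condition on $x_0$ or $x_{t+1}$ is omitted. The cells leave every $y_j$ at least one color, and at least two if it is not pinned. If no $y_j$ is pinned, we can finish the coloring: first choose $w$, which has $t+1$ colors and $t$ colored neighbors $x_j$, and then choose the $y_j$.

(1) In $G-e$ the vertex $y_0$ has a $3$-list, so it always keeps two colors. Choose $x_j\ne\rho_j$ for all $j$. Then none of $y_1,\dots,y_t$ is pinned, and we finish as above.

(2) Suppose that the labeling admits no coloring. If some $X_j$ has an element outside $\{\ell_j,\rho_j\}$, give this color to $x_j$. Choose $x_i\ne\ell_i$ for $i<j$ and $x_i\ne\rho_i$ for $i>j$. Then nothing is pinned, a contradiction. Hence $X_j=\{\ell_j,\rho_j\}$ for every $j$, and $\rho_j-\ell_j\in H\setminus\{0\}$ by Lemma \ref{lem:plus}. Let $\alpha_j$ and $\beta_j$ be the colors of $w$ that conflict with $x_j=\rho_j$ and $x_j=\ell_j$, respectively. Then $\alpha_j-\beta_j\in H\setminus\{0\}$.

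For $0\le j\le t$, take $x_i=\rho_i$ for $i\le j$ and $x_i=\ell_i$ for $i>j$. Only $y_j$ is pinned. Give it a color left by the cells, and let $\kappa_j$ be the color of $w$ that conflicts with it. No color can remain for $w$, since the other $y_i$ could then be colored last. As $|K|=t+1$, it follows that
\begin{equation}\label{eq:K}
K=\{\alpha_1,\dots,\alpha_j,\kappa_j,\beta_{j+1},\dots,\beta_t\},
\end{equation}
with no repetitions. Comparing \eqref{eq:K} for $j-1$ and $j$ gives $\{\kappa_{j-1},\beta_j\}=\{\alpha_j,\kappa_j\}$. Since $\alpha_j\ne\beta_j$, we get $\kappa_{j-1}=\alpha_j$ and $\kappa_j=\beta_j$. Thus $K=\{\kappa_0,\dots,\kappa_t\}$, and consecutive terms differ by elements of $H$. So $K$ lies in one coset of $H$, contrary to $|H|\le t$.

(3) Choose distinct $u_0,\dots,u_t\in H$, and let $K=\{u_0,\dots,u_t\}$. Label all edges $wx_j$ and $wy_j$ with $0$. By Lemma \ref{lem:plus}, we can confine $x_j$ to $\{u_{j-1},u_j\}$. Let the list of $y_j$ consist of $u_j$ and one extra color for each cell at $y_j$. Let the cell on $(r,x_j,y_j)$ exclude its extra color when $x_j=u_{j-1}$, and let the cell on $(r,x_{j+1},y_j)$ exclude its extra color when $x_{j+1}=u_{j+1}$. Suppose that a coloring has $w=u_j$. Then $x_j=u_{j-1}$ if $j\ge1$, and $x_{j+1}=u_{j+1}$ if $j<t$. Hence $y_j=u_j$, which conflicts with $w$.
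\end{proof}

Call an edge $e$ of $G$ {\bf essential} if $G-e$ is $A$-colorable for every group $A$ of order $n$.

\begin{lemma}\label{lem:pair}
For distinct groups $S,T$ of order $n$, there is a planar graph with an essential edge that is $S$-colorable but not $T$-colorable.
\end{lemma}
\begin{proof}
By the structure theorem, the numbers $|A[p^j]|$, over all prime powers $p^j$, determine $A$. So $|S[m]|\ne|T[m]|$ for some $m=p^j$ with $j\ge1$. This $m$ is smaller than the order of the Sylow $p$-subgroups, and hence it is a proper divisor of $n$.

If $|S[m]|<|T[m]|$, take $G(Q_1,t)$ with $t=|S[m]|$, and apply Lemmas \ref{lem:kernel} and \ref{lem:chain}.

Suppose that $|S[m]|>|T[m]|$. Since $|A[m]|\,|mA|=n$, we have $|mS|<|mT|$. Take $G(Q_3,t)$ with $t=|mS|$. By Lemmas \ref{lem:image} and \ref{lem:chain}, it suffices to write each nonzero $u\in mT$ as $md$ with $d$ of order greater than $m$. The subgroup $T[m]$ is smaller than the Sylow $p$-subgroup of $T$, so $T$ has an element $g$ of order $m$. Write $u=md$. If the $p$-part of $d$ has order less than $m$, replace $d$ by $d+g$. Now the order of $d$ is a multiple of $m$, and it is not equal to $m$ because $md\ne0$.
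\end{proof}

Let $G_1,G_2$ be disjoint graphs with edges $e_i=u_iv_i\in E(G_i)$. Their {\bf Haj\'os join} \cite{Hajos} is obtained by deleting $e_1$ and $e_2$, identifying $u_1$ with $u_2$ to form a vertex $u$, and adding the edge $v_1v_2$. It is planar if $G_1$ and $G_2$ are. The following lemma is a coloring counterpart of the $2$-sum argument in \cite{HLLW}.

\begin{lemma}\label{lem:hajos}
Let $G$ be the Haj\'os join of $G_1$ and $G_2$.
\begin{itemize}
\item[(1)] If neither $G_1$ nor $G_2$ is $A$-colorable, then $G$ is not $A$-colorable.
\item[(2)] If $G_1$ and $G_2-e_2$ are $A$-colorable, then so is $G$.
\item[(3)] If $e_1$ and $e_2$ are essential, then $v_1v_2$ is essential in $G$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Take labelings $\varphi_i$ of $G_i$ that admit no coloring, with $e_i$ directed from $u_i$ to $v_i$. Every coloring of $G_i-e_i$ has $v_i-u_i=\varphi_i(e_i)$. So the value of $v_2-v_1$ is forced, and we use it as the label of $v_1v_2$.

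(2) Color $G_2-e_2$ first. The edge $v_1v_2$ then excludes one value of $v_1-u$, exactly as a suitable label on $e_1$ would. A coloring of $G_1$ for this label can be translated to agree at $u$.

(3) Colorings of $G_1-e_1$ and $G_2-e_2$ can be translated to agree at $u$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:color}]
Fix a group $T$ of order $n$. For each $S\ne T$ of order $n$, take the graph given by Lemma \ref{lem:pair}. Combine these graphs one at a time by Haj\'os joins along essential edges. By Lemma \ref{lem:hajos}, the result $G_T$ is a planar graph that is not $T$-colorable, but is $S$-colorable for every other group $S$ of order $n$. If $T$ is the only group of order $n$, let $G_T$ consist of $n$ parallel edges.

A graph is $A$-colorable if and only if all its blocks are, and a single edge is always $A$-colorable. Take a triangle and all blocks with at least two edges of the graphs $G_T$ with $T\notin\cA$. Identify one vertex from each of them into a single vertex. The resulting graph $G$ is planar and $2$-edge-connected, and among the groups of order $n$ it is $A$-colorable exactly when $A\in\cA$. By Lemma \ref{lem:dual}, its dual proves Theorem \ref{thm:main}.

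For Theorem \ref{thm:color} we remove parallel edges by Haj\'os joins, as suggested in \cite{LT}. The graph $K_{n+1}$ is not $A$-colorable, as the zero labeling shows. After deleting any edge it is $(n-1)$-degenerate, and hence $A$-colorable. By Lemma \ref{lem:hajos}, a Haj\'os join with $K_{n+1}$ therefore preserves both $A$-colorability and its failure. Performing one such join at every edge of $G$ gives a simple graph.
\end{proof}

\section{Constructions of $3$-connected planar graphs}\label{sec:four}

In this section $|A|=4$. Here a cell can be replaced by a simple triangulated network. Let $O$ be the $3$-network with terminals $(r,x,y)$ that consists of a triangle $a_1a_2a_3$ and the edges $a_1r,a_1x,a_2x,a_2y,a_3y,a_3r$. It is an octahedron with the three edges of one face removed.

\begin{lemma}\label{lem:O}
The network $O$ forbids at most one pair, and it can forbid any given pair.
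\end{lemma}
\begin{proof}
Suppose that $(x,y)$ is forbidden, and let $L_i$ be the set of colors that the terminals leave at $a_i$. Then $|L_i|\ge2$. If some color of $a_i$ left two colors at $a_j$, we could use it, then color the third vertex, and color $a_j$ last. Hence all $L_i$ have size two, and each color in $L_i$ conflicts with a color in $L_j$. So $L_j$ is the translate of $L_i$ by the label of $a_ia_j$. Up to constants depending only on the labeling, the sums of $L_1,L_2,L_3$ are $-x$, $-x-y$ and $-y$. Comparing $L_2$ with $L_1$ determines $y$, and comparing $L_2$ with $L_3$ determines $x$.

To forbid a given pair, let the terminals exclude the same two colors at every $a_i$, and label the triangle with $0$.
\end{proof}

Let $G_0$ be obtained from a plane $K_4$ by putting a copy of $O$ in each of its four faces. It is a simple triangulation with $16$ vertices and $28$ faces. Dually, we replace each vertex of $K_4$ by a cube with one vertex removed. This substitution scheme comes from \cite{HLLW}, where the inserted graph is one of the computer-found examples of \cite{HMS}. The $\Z_4$ half of the next proof is the dual of Lemma 3.1 in \cite{HLLW}.

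\begin{theorem}\label{thm:G0}
The triangulation $G_0$ is $\Z_2^2$-colorable but not $\Z_4$-colorable.
\end{theorem}
\begin{proof}
Orient the boundaries of the faces $F_1,\dots,F_4$ of $K_4$ consistently, so that every edge is traversed once in each direction. For a labeling $\varphi$ of $K_4$, let $\sigma_i$ be the sum of $\varphi$ round $F_i$, with the convention $\varphi(vu)=-\varphi(uv)$. The $\sigma_i$ add up to $0$, and this is the only restriction on them. For a coloring $c$ of $K_4$, put $f(uv)=c(v)-c(u)-\varphi(uv)$. Then $f$ is nowhere zero and has sum $-\sigma_i$ round $F_i$. We count colorings up to translation.

Let $A=\Z_4$, and choose $\varphi$ with all $\sigma_i=1$. The values of $f$ round a face are $1,1,1$ or $1,3,3$ or $2,2,3$, in some order. In the last two cases $3$ occurs more often than $1$. Over all four faces these two values occur equally often, since $f(vu)=-f(uv)$. So every coloring has a face with values $1,1,1$. These values describe a single coloring of that face. Let the copy of $O$ in each face forbid this coloring. Then $G_0$ has no coloring.

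Let $A=\Z_2^2$, and fix any labeling of $G_0$. Let $v$ be the vertex of $K_4$ not on $F_1$. The colorings of $F_1$ correspond to the triples of nonzero values of $f$ with sum $\sigma_1$. There are $6$ of them if $\sigma_1=0$, and $7$ otherwise. Call the edge shared by $F_1$ and $F_j$ {\bf special} if $f$ has the value $\sigma_j$ on it. This holds exactly when its two ends exclude the same color at $v$. A coloring of $F_1$ thus has $0$, $1$ or $3$ special edges, and then it has $1$, $2$ or $3$ extensions to $v$, respectively.

If $\sigma_j=0$, the edge shared with $F_j$ is never special. Otherwise it is special in $3$ colorings of $F_1$ when $\sigma_j=\sigma_1$, and in $2$ when $\sigma_j\ne\sigma_1$. There is one coloring with three special edges if $\sigma_2,\sigma_3,\sigma_4$ are all nonzero, and there is none otherwise. These facts give the number of colorings of $K_4$.

By Lemma \ref{lem:O}, the copy of $O$ in $F_i$ excludes only the extensions of one coloring of $F_i$. Applying the above to $F_i$, we see that there is at most one such extension if all $\sigma_j$ with $j\ne i$ vanish, at most two if one of them vanishes, and at most three in any case. Up to order, the possibilities are as follows, where $a,b$ are distinct and nonzero.
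\[
\begin{array}{c|c|c}
(\sigma_1,\sigma_2,\sigma_3,\sigma_4)&\text{colorings of }K_4&\text{excluded, at most}\\ \hline
(0,0,0,0)&6&1+1+1+1=4\\
(0,0,a,a)&6+2+2=10&2+2+2+2=8\\
(0,a,b,a+b)&6+2+2+2-1=11&3+2+2+2=9\\
(a,a,b,b)&7+3+2+2-1=13&3+3+3+3=12\\
(a,a,a,a)&7+3+3+3-1=15&3+3+3+3=12
\end{array}
\]
In every case some coloring of $K_4$ extends to $G_0$.
\end{proof}

For the other direction we need a simple planar substitute for an edge. Let $J$ be the $2$-network with terminals $(r,x)$ that has two adjacent vertices $y,z$, each joined to both terminals, and copies of $O$ on $(r,y,z)$ and $(x,y,z)$. It is simple, and its terminals are nonadjacent.

\begin{lemma}\label{lem:J}
The network $J$ forbids at most one element, and it can forbid any given element.
\end{lemma}
\begin{proof}
Fix a labeling. The two copies of $O$ exclude at most the pairs $(y,z)=(\alpha,\beta)$ and $(y,z)=(\alpha'+x,\beta'+x)$, for some constants $\alpha,\beta,\alpha',\beta'$. The terminals leave at least two colors at each of $y,z$. So at least two pairs $(y,z)$ satisfy all edges outside the copies of $O$. If there are only two, they differ in both entries, and the two mixed pairs conflict along $yz$. Hence, if $x$ is forbidden, then $y=\alpha$ conflicts with $z=\beta'+x$. This determines $x$.

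Label the five edges outside the copies of $O$ with $0$, and fix $x\ne0$. Exactly two pairs $(y,z)$ remain, and each copy of $O$ can exclude one. So $J$ can forbid $x$, and by translation it can forbid any element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
(1) The dual of $G_0$ is a $3$-connected cubic planar graph on $28$ vertices. Apply Theorem \ref{thm:G0} and Lemma \ref{lem:dual}.

(2) By Lemma \ref{lem:pair}, some planar graph is $\Z_4$-colorable but not $\Z_2^2$-colorable. Replace each of its edges by $J$, and pass to a block that is not $\Z_2^2$-colorable. By Lemma \ref{lem:J}, this gives a simple $2$-connected plane graph $G$ with the same two properties. Adding a vertex of degree three preserves both.

Suppose that $G-\{u,v\}$ is disconnected. Each of its components contains a neighbor of $u$, and there is at most one edge $uv$. So two consecutive edges $uu',uu''$ around $u$ lead to different components. Add a vertex adjacent to $u',u,u''$ in the face between these edges. This lowers the number of components left by deleting $\{u,v\}$, and does not raise that number for any other pair of old vertices. The new vertex lies in no $2$-vertex-cut. Repeating this step, we reach a simple $3$-connected plane graph. Its dual is $3$-connected, and Lemma \ref{lem:dual} completes the proof.
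\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Han et al.\ \cite{HLLW} asked for the largest $k$ such that $\Z_4$-connectivity and $\Z_2^2$-connectivity agree on all $3$-edge-connected graphs with at most $k$ edge-cuts of size three. They showed that $9\le k\le47$. Every triangle of $G_0$ is a face of one of its four octahedra, so $G_0$ has $32$ triangles. Its dual therefore has $32$ edge-cuts of size three, and we obtain
\[
9\le k\le31 .
\]

Inserting vertices of degree three in faces yields infinitely many examples for both parts of Theorem \ref{thm:four}, and those for part (1) remain cubic. Our examples for part (2) need not be cubic, so we have not obtained a planar version of that half of Theorem \ref{thm:HLLW}.

\begin{problem}
Is there a $3$-connected cubic planar graph that is $\Z_4$-connected but not $\Z_2^2$-connected?
\end{problem}

For $n\ge5$ the graphs in Theorem \ref{thm:color} cannot in general be planar, because every simple planar graph is $A$-colorable when $|A|\ge5$ \cite{LZ}.

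Finally, consider nontrivial groups of different orders. If $|T|<|S|$, then a cycle of length $|T|$ is $S$-connected but not $T$-connected. Together with Theorem \ref{thm:main}, this shows that $S$-connectivity can imply $T$-connectivity only if $T=S$ or $|T|>|S|$. Langhede and Thomassen \cite{LT} proved that the implication holds whenever $|T|>8|S|^3$. Our networks rely on the two orders being equal, and they do not decide the range in between.

\end{document}
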